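\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\M{\mathcal M}
\def\C{\mathcal C}

\begin{document}

\title[Conley index continuation under averaging]{Compactness, averaging and\\
Conley index continuation in almost-periodic parabolic equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a parabolic equation on $\R^N$ whose diffusion matrix and
nonlinearity oscillate rapidly and almost-periodically in time. Prizzi proved
that an isolated invariant set of the averaged equation with nontrivial Conley
index continues to one of the associated skew-product semiflow. We give a short
proof of this theorem. Compactness is established first, uniformly in the
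coefficients, and the averaging of bounded full solutions then reduces to an
estimate of one difference quotient. No averaging theorem for the Cauchy problem
is needed. Finally, we obtain recurrent solutions without the H\"older and
Lipschitz conditions in time of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the parabolic equation
\begin{equation}\label{eq}
u_t-\sum_{i,j=1}^N a_{ij}(\omega t)\partial_i\partial_j u=F(\omega t,x,u),
\quad (t,x)\in\R\times\R^N,
\end{equation}
where $a_{ij}$ and $F$ are almost-periodic in time and the frequency $\omega$ is
large. Replacing the coefficients by their mean values gives the autonomous
equation
\begin{equation}\label{av}
u_t-\sum_{i,j=1}^N \bar a_{ij}\partial_i\partial_j u=\bar F(x,u).
\end{equation}
One would like to know which features of the dynamics of \eqref{av} in
$H^1(\R^N)$ are inherited by \eqref{eq}.

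For ordinary differential equations the question goes back to Bogolyubov.
Krasnosel'skii and Krein \cite{KK} treated it as a problem of continuous
dependence on right-hand sides whose time integrals converge. Henry \cite{He}
did the same for semilinear parabolic equations with a fixed principal part, and
Antoci and Prizzi \cite{AP} allowed an oscillating principal part on $\R^N$. To
reach invariant sets that are neither attracting nor hyperbolic, Ward
\cite{Ward} used the Conley index, in finite dimensions. Prizzi \cite{Pr}
extended Ward's result to \eqref{eq} by means of Rybakowski's homotopy index
\cite{Ry}. He worked with a skew-product semiflow on $\Sigma\times H^1(\R^N)$,
where $\Sigma$ is the hull of the coefficients, and assumed that $F$ is
dissipative for large $|x|$. His main theorem \cite[Theorem 4.5]{Pr} says that an
isolated invariant set of \eqref{av} with nontrivial index gives rise, for large
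$\omega$, to an isolated invariant set of this semiflow with nontrivial index.
Our aim is a short proof of that theorem, which is contained in Theorem
\ref{main} below.

There are two obstacles: the principal part of \eqref{eq} oscillates, and the
embedding $H^1(\R^N)\subset L^2(\R^N)$ is not compact. The proof in \cite{Pr}
starts with averaging. It rests on three results adapted from \cite{AP}: the
convergence of the linear processes, a continuity theorem, and an averaging
theorem for the nonlinear Cauchy problem. The last two are needed in a sharpened
form, in which $L^2$-convergence of the data yields $H^1$-convergence of the
solutions. Together with a tail estimate they give two compactness theorems, one
for fixed $\omega$ and one for $\omega\to\infty$, and limiting full solutions are
then glued together from segments. The later work of \'Cwiszewski and
{\L}ukasiak \cite{CL} on periodic solutions also relies on such a sharpened
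averaging theorem.

We reverse the order and need none of the three results. Two differential
inequalities, for large $|x|$ and for large Fourier frequencies, give a single
compactness theorem that is indifferent to how the coefficients vary in time
(Section 3). It confines all full solutions with a given bound to one compact
subset of $H^1$. There the $H^1$ and $H^{-1}$ topologies agree, and \eqref{eq}
can be handled like an ordinary differential equation, with the principal part
as one more term of the vector field. Averaging then takes a few lines (Section
4). As a by-product, the H\"older conditions in time imposed in \cite{Pr} become
unnecessary, and so does the Lipschitz condition used there to find recurrent
solutions (Section 5).

The ingredients have precedents, and our contribution is the way they are
combined. The continuation scheme is that of Ward and Prizzi. The spatial cut-off
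is due to Wang \cite{Wa} and was adapted to the present nonlinearities in
\cite{Pr0,Pr}. The energy inequality of Section 2 is standard (compare
\cite{AP}), and so is the use of high-mode estimates to obtain compactness
\cite{MWZ}. Freezing the solution on a short interval is the classical device of
averaging theory, and passing to the limit directly in bounded full solutions is
familiar from the work of Vishik and Chepyzhov \cite{VC}. Beyond textbook
analysis, the proof of Theorem \ref{main} uses only basic facts on
almost-periodic functions and general properties of the index, all of which are
also used in \cite{Pr}. We state them where they are needed.

\section{The process and an energy inequality}

As in \cite{Pr}, let $N\geq3$. Put $2^*=2N/(N-2)$ and $\beta=2/(N-2)$. We write
$H^s=H^s(\R^N)$, with norm $\|u\|_s=\|(1+|\xi|^2)^{s/2}\hat u\|_{L^2}$, and
$\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ with $H^1$. Our
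hypotheses are the following.

\begin{itemize}
\item[\bf(H1)] {\it The matrices $a(\tau)=(a_{ij}(\tau))$ are real symmetric, and
$\nu_0|\xi|^2\leq a(\tau)\xi\cdot\xi\leq\nu_0^{-1}|\xi|^2$ for some
$\nu_0\in(0,1]$ and all $\tau$, $\xi$.}
\item[\bf(H2)] {\it $F$ is continuous, and $F(\tau,\cdot,0)\in L^2$ for all
$\tau$.}
\item[\bf(H3)] {\it $F$ is of class $C^1$ in $u$, and
$|F_u(\tau,x,u)|\leq C(1+|u|^\beta)$.}
\end{itemize}
Let $\M$ be the Banach space of pairs $m=(\alpha,f)$, where $\alpha$ is a real
symmetric matrix, $f(x,u)$ is measurable in $x$ and $C^1$ in $u$, and
\[
\|m\|:=|\alpha|+\|f(\cdot,0)\|_{L^2}+\sup_{x,u}\frac{|f_u(x,u)|}{1+|u|^\beta}
<\infty .
\]
\begin{itemize}
\item[\bf(AP)] {\it The map $\sigma_\sharp\colon\R\to\M$,
$\sigma_\sharp(\tau)=(a(\tau),F(\tau,\cdot,\cdot))$, is almost-periodic.}
\end{itemize}

Let $\Sigma$ be the closure of the set of translates of $\sigma_\sharp$ in the
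uniform norm. It is classical \cite{LZ} that $\Sigma$ is compact, that
translation is a continuous flow on $\Sigma$ with all orbits dense, and that the
mean value $\bar\sigma=(\bar a,\bar F)\in\M$ exists uniformly:
\begin{equation}\label{mean}
\mu(T):=\sup_{\sigma\in\Sigma,\ s\in\R}
\Big\|\frac1T\int_s^{s+T}\sigma(\tau)\,d\tau-\bar\sigma\Big\|\to0
\quad\text{as }T\to\infty .
\end{equation}
Let $\C$ be the closed convex hull of $\sigma_\sharp(\R)$ in $\M$. This bounded
set contains $\bar\sigma$ and the range of every $\sigma\in\Sigma$, and the
matrix part of each of its elements satisfies the inequalities in (H1). Below,
$C_R$ denotes constants that depend only on $R$ and on the data $N$, $a$, $F$.

Since $\beta N=2^*$, H\"older's inequality gives
$\||u|^\beta w\|_{L^2}\leq\|u\|_{L^{2^*}}^\beta\|w\|_{L^{2^*}}$. By the mean
value theorem and the Sobolev embedding, for $m=(\alpha,f)\in\M$ and
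$\|u\|_1,\|v\|_1\leq R$ we therefore have
\begin{equation}\label{nem}
\|f(\cdot,u)\|_0\leq C_R\|m\|,\qquad
\|f(\cdot,u)-f(\cdot,v)\|_0\leq C_R\|m\|\,\|u-v\|_1 .
\end{equation}
Thus the vector field
\[
G(m,u):=\sum_{i,j}\alpha_{ij}\partial_i\partial_ju+f(\cdot,u),
\]
which is \emph{linear in $m$}, satisfies
\begin{equation}\label{G}
\|G(m,u)\|_{-1}\leq C_R\|m\|,\qquad
\|G(m,u)-G(m,v)\|_{-1}\leq C_R\|m\|\,\|u-v\|_1 .
\end{equation}

We call any continuous map $\zeta=(\alpha,f)\colon\R\to\C$ a \emph{symbol}. A
\emph{solution for $\zeta$} on an interval $J$ is a map
$u\in C(J,H^1)\cap C^1(J,H^{-1})$ such that
\begin{equation}\label{E}
\dot u=G(\zeta(t),u).
\end{equation}
It is \emph{full} if $J=\R$. We also write \eqref{E} as $\dot u+A(t)u=g(t,u)$,
with
\[
A(t):=I-\sum_{i,j}\alpha_{ij}(t)\partial_i\partial_j,\qquad
g(t,u):=u+f(t,\cdot,u).
\]

\begin{lem}\label{energy}
Let $w_0\in H^1$ and $\varphi\in L^2(0,T;L^2)$. The problem
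$\dot w+A(t)w=\varphi$, $w(0)=w_0$, understood in integrated form in $H^{-1}$,
has exactly one solution $w\in C([0,T],H^1)$. Moreover $w\in L^2(0,T;H^2)$, the
function $\|w\|_1^2$ is absolutely continuous, and almost everywhere
\begin{equation}\label{en}
\frac d{dt}\|w\|_1^2+\nu_0\|w\|_2^2\leq\nu_0^{-1}\|\varphi\|_0^2 .
\end{equation}
\end{lem}

\begin{proof}
The Fourier transform turns the problem into the scalar equations
$\partial_t\hat w+(1+\alpha(t)\xi\cdot\xi)\hat w=\hat\varphi$, which determine
$\hat w$. With $\rho=1+|\xi|^2$ we have $1+\alpha(t)\xi\cdot\xi\geq\nu_0\rho$, so
\[
\partial_t(\rho|\hat w|^2)\leq-2\nu_0\rho^2|\hat w|^2+2\rho|\hat w||\hat\varphi|
\leq-\nu_0\rho^2|\hat w|^2+\nu_0^{-1}|\hat\varphi|^2 .
\]
Integration in $t$ shows that $\sup_t\rho|\hat w|^2$ and
$\int_0^T\rho^2|\hat w|^2dt$ are integrable in $\xi$. Hence $w\in C([0,T],H^1)$,
by dominated convergence, and $w\in L^2(0,T;H^2)$. In particular
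$\partial_t(\rho|\hat w|^2)$ is integrable in $(t,\xi)$, and integration in $\xi$
gives the remaining assertions.
\end{proof}

Well-posedness follows in the usual way.

\begin{prop}\label{wp}
For every symbol $\zeta$ and every $u_0\in H^1$ there is a unique maximal
solution $u=u(\cdot\,;\zeta,u_0)\colon[0,T^*)\to H^1$ with $u(0)=u_0$. It is
unbounded if $T^*<\infty$. If $T<T^*$, $\zeta_n\to\zeta$ uniformly and
$u_{0,n}\to u_0$ in $H^1$, then $u(\cdot\,;\zeta_n,u_{0,n})$ is defined on
$[0,T]$ for large $n$ and converges to $u$ in $C([0,T],H^1)$.
\end{prop}

\begin{proof}
Let $\|u_0\|_1\leq R$. For $v$ in the closed ball of radius $R+1$ of
$C([0,T],H^1)$, let $Sv$ be the solution in Lemma \ref{energy} with $w_0=u_0$ and
$\varphi=g(\cdot,v)$. By \eqref{nem} and \eqref{en},
\[
\sup_t\|Sv\|_1^2\leq R^2+C_RT,\qquad
\sup_t\|Sv-Sv'\|_1^2\leq C_RT\sup_t\|v-v'\|_1^2 .
\]
So $S$ is a contraction of that ball, and a solution exists, for a time $T$
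depending only on $R$.

Now let $u$, $u'$ be solutions on $[0,T]$ for $\zeta$, $\zeta'$, both bounded by
$R$, and let $\delta=\sup_t\|\zeta-\zeta'\|$. The difference $w=u'-u$ solves
\[
\dot w+A'(t)w=(A(t)-A'(t))u+g'(t,u')-g(t,u),
\]
where $A'$, $g'$ correspond to $\zeta'$. The right-hand side has $L^2$-norm at
most $C_R(\|w\|_1+\delta(1+\|u\|_2))$, and $u\in L^2(0,T;H^2)$ by Lemma
\ref{energy}. By \eqref{en} and Gronwall's inequality,
\[
\sup_t\|w\|_1^2\leq e^{C_RT}\Big(\|w(0)\|_1^2
+C_R\delta^2\int_0^T(1+\|u\|_2^2)\,dt\Big).
\]
This gives uniqueness, and hence the first two assertions. For the last one take
$R=1+\max_{[0,T]}\|u\|_1$. For large $n$, the estimate prevents
$u(\cdot\,;\zeta_n,u_{0,n})$ from reaching the norm $R$ up to time $T$. So this
solution exists on $[0,T]$, and the estimate yields its convergence.
\end{proof}

For $\sigma\in\Sigma$, $\lambda\in[0,1]$ and $\omega>0$, consider the symbol
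\[
\sigma_{\lambda,\omega}(t):=\lambda\sigma(\omega t)+(1-\lambda)\bar\sigma .
\]
Equation \eqref{eq} corresponds to $\sigma=\sigma_\sharp$, $\lambda=1$, and
\eqref{av} to $\lambda=0$. Put $T_\omega(t)\sigma:=\sigma(\cdot+\omega t)$ and
\[
P_{\lambda,\omega}(t)(\sigma,u_0):=
\big(T_\omega(t)\sigma,\ u(t;\sigma_{\lambda,\omega},u_0)\big).
\]
We have $(T_\omega(t)\sigma)_{\lambda,\omega}=\sigma_{\lambda,\omega}(\cdot+t)$,
and $\sigma_{\lambda,\omega}$ depends continuously on $(\lambda,\sigma)$ in the
uniform norm. By Proposition \ref{wp}, $P_{\lambda,\omega}$ is therefore a local
semiflow on $\Sigma\times H^1$ that does not explode in bounded sets, and for
fixed $\omega$ the map
$(\lambda,t,\sigma,u_0)\mapsto P_{\lambda,\omega}(t)(\sigma,u_0)$ is continuous
and has an open domain. Also $P_{0,\omega}=T_\omega\times\pi$, where $\pi$ is the
local semiflow of \eqref{av}.

The classical solutions constructed in \cite{Pr} under additional H\"older
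conditions are solutions in our sense, and the maximal ones are global or
unbounded. By uniqueness, $P_{\lambda,\omega}$ and $\pi$ are then the semiflows
of \cite{Pr}.

\section{Compactness and admissibility}

In the absence of local compactness, the index theory of \cite{Ry} requires the
following property.

\begin{defn}
Let $\pi_n$ be local semiflows on a metric space. A closed set $B$ is
\emph{strongly $\{\pi_n\}$-admissible} if no $\pi_n$ explodes in $B$ and if
$(\pi_n(t_n)x_n)$ has a convergent subsequence whenever $t_n\to\infty$ and
$\pi_n([0,t_n])x_n\subset B$ for all $n$. For a constant sequence we say
\emph{strongly admissible}.
\end{defn}

From now on we assume, besides (H1)--(H3) and (AP), the dissipativeness
condition of \cite{Pr}:
\begin{itemize}
\item[\bf(D)] {\it There are $\nu>0$, $q\in[2,2^*)$, a finite
$p\geq 2^*/(2^*-q)$, and almost-periodic maps $b\colon\R\to L^p$,
$c\colon\R\to L^1$ such that
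\[
F(\tau,x,u)u\leq-\nu u^2+b(\tau,x)|u|^q+c(\tau,x)
\quad\text{for all $\tau$, $x$, $u$.}
\]}
\end{itemize}

\begin{thm}\label{comp}
Let $\zeta_n$ be arbitrary symbols, let $t_n\to\infty$, and let $u_n$ be a
solution for $\zeta_n$ on $[0,t_n]$ with $\|u_n(t)\|_1\leq R$ throughout. Then
$v_n:=u_n(t_n)$ has a subsequence converging in $H^1$.
\end{thm}

\begin{proof}
\emph{Large $|x|$.} Fix a smooth $\theta\colon\R^N\to[0,1]$ equal to $0$ for
$|x|\leq1$ and to $1$ for $|x|\geq2$, and put $\theta_k(x)=\theta(x/k)$. The
exponent $p'$ conjugate to $p$ satisfies $2\leq qp'\leq2^*$, so
$H^1\subset L^{qp'}$. For $\|v\|_1\leq R$ and $m=\sigma_\sharp(\tau)$,
integration by parts, (H1), (D) and H\"older's inequality give
\begin{align*}
\langle G(m,v),\theta_kv\rangle+\nu\int\theta_kv^2
&\leq-\int v\,a(\tau)\nabla v\cdot\nabla\theta_k
+\int\theta_k\big(b(\tau)|v|^q+c(\tau)\big)\\
&\leq C_R\big(k^{-1}+\|b(\tau)\|_{L^p(|x|\geq k)}
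+\|c(\tau)\|_{L^1(|x|\geq k)}\big).
\end{align*}
Let $\eta_k$ be the supremum of the last expression over $\tau$. Since $b$ and
$c$ have precompact ranges, $\eta_k\to0$. The left-hand side is a continuous
affine function of $m$, so it is at most $\eta_k$ for every $m\in\C$. Therefore
\[
\frac d{dt}\int\theta_ku_n^2=2\langle\dot u_n,\theta_ku_n\rangle
\leq-2\nu\int\theta_ku_n^2+2\eta_k ,
\]
and consequently
\begin{equation}\label{tailx}
\limsup_{n\to\infty}\int_{|x|\geq2k}v_n^2\leq\eta_k/\nu .
\end{equation}

\emph{Large $|\xi|$.} Let $Q_k$ be the Fourier projection onto $\{|\xi|\geq k\}$,
and let $A_n$, $g_n$ correspond to $\zeta_n$. As $Q_k$ commutes with $A_n(t)$,
the function $w=Q_ku_n$ solves $\dot w+A_n(t)w=Q_kg_n(t,u_n)$. Since
$\|w\|_2\geq k\|w\|_1$, \eqref{nem} and \eqref{en} give
$\frac d{dt}\|w\|_1^2+\nu_0k^2\|w\|_1^2\leq C_R$, and so
\begin{equation}\label{tailxi}
\limsup_{n\to\infty}\|Q_kv_n\|_1^2\leq C_R/(\nu_0k^2).
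\end{equation}

By Rellich's theorem, a subsequence of $(v_n)$ converges in $L^2_{\rm loc}$. By
\eqref{tailx} it is a Cauchy sequence in $L^2$. By \eqref{tailxi} and the
inequality $\|v\|_1\leq(1+k)\|v\|_0+\|Q_kv\|_1$, it is a Cauchy sequence in
$H^1$.
\end{proof}

Since $\Sigma$ is compact, it follows that $\Sigma\times B$ is strongly
$\{P_{\lambda_n,\omega}\}$-admissible for every closed bounded $B\subset H^1$,
every $\omega>0$ and every sequence $(\lambda_n)$ in $[0,1]$. Likewise, $B$ is
strongly admissible for $\pi$.

\section{Averaging of full solutions and continuation}

The next proposition is the only averaging result we need.

\begin{prop}\label{lim}
Let $\zeta_n$ and $\zeta$ be symbols such that
\begin{equation}\label{int}
\int_s^t\zeta_n(r)\,dr\to\int_s^t\zeta(r)\,dr\quad\text{in $\M$, for all $s<t$.}
\end{equation}
Let $u_n$ be a full solution for $\zeta_n$ with $\|u_n(t)\|_1\leq R$ for all $t$.
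Then a subsequence of $(u_n)$ converges in $H^1$, locally uniformly in $t$, to a
full solution for $\zeta$.
\end{prop}

\begin{proof}
Translates of symbols are symbols, and each $u_n(t)$ is the endpoint of
arbitrarily long solution segments. By Theorem \ref{comp}, the set of all values
$u_n(t)$ thus has compact closure $Y$ in $H^1$. By \eqref{G}, the $u_n$ have a
common Lipschitz constant as maps into $H^{-1}$. On the compact set $Y$ the
metrics of $H^{-1}$ and $H^1$ are uniformly equivalent, so the $u_n$ are
equicontinuous as maps into $H^1$. By the Arzel\`a--Ascoli theorem, a subsequence
converges locally uniformly to some $u\in C(\R,H^1)$.

Fix $t$ and $\epsilon\neq0$. Because $G$ is linear in its first argument,
\begin{multline*}
\frac{u_n(t+\epsilon)-u_n(t)}\epsilon
-G\Big(\frac1\epsilon\int_t^{t+\epsilon}\zeta_n(r)\,dr,\ u_n(t)\Big)\\
=\frac1\epsilon\int_t^{t+\epsilon}
\big[G(\zeta_n(r),u_n(r))-G(\zeta_n(r),u_n(t))\big]\,dr .
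\end{multline*}
Estimate the right-hand side by \eqref{G} and let $n\to\infty$, using
\eqref{int}:
\begin{multline*}
\Big\|\frac{u(t+\epsilon)-u(t)}\epsilon
-G\Big(\frac1\epsilon\int_t^{t+\epsilon}\zeta(r)\,dr,\ u(t)\Big)\Big\|_{-1}\\
\leq C_R\max_{|r-t|\leq|\epsilon|}\|u(r)-u(t)\|_1 .
\end{multline*}
Letting $\epsilon\to0$, we obtain $\dot u(t)=G(\zeta(t),u(t))$ in $H^{-1}$. This
derivative is continuous by \eqref{G}, so $u$ is a solution.
\end{proof}

We now recall what we use from \cite[Chapter I]{Ry}. Given a local semiflow
$\phi$ and a closed set $B$, let $K$ be the union of the full orbits contained in
$B$. If $K$ is closed and lies in the interior of $B$, then $B$ is an
\emph{isolating neighborhood} of the \emph{isolated invariant set} $K$. The
index $h(\phi,K)$ is defined when $K$ has a strongly admissible isolating
neighborhood, and $K$ is then compact. The index is a pointed homotopy type, and
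for $K=\emptyset$ it is the trivial type $\underline0$ of a point. It has the
following properties.

\begin{itemize}
\item[\bf(C)] (\cite[I.12.2]{Ry}) {\it Let $\phi_\lambda$, $\lambda\in[0,1]$, be
local semiflows such that $(\lambda,t,x)\mapsto\phi_\lambda(t)x$ is continuous
with open domain. Suppose that $B$ is an isolating neighborhood of $K_\lambda$
for each $\phi_\lambda$, and is strongly $\{\phi_{\lambda_n}\}$-admissible for
every sequence $(\lambda_n)$. Then $h(\phi_\lambda,K_\lambda)$ is independent of
$\lambda$.}
\item[\bf(P)] (\cite[I.10.6]{Ry}) {\it
$h(\phi\times\phi',K\times K')=h(\phi,K)\wedge h(\phi',K')$ whenever the two
indices on the right are defined.}
\end{itemize}
The whole space $\Sigma$ is an isolating block for $T_\omega$ with empty exit
set. Hence $h(T_\omega,\Sigma)$ is the type of $\Sigma^+$, the space $\Sigma$
with a disjoint base point added.

Let $K$ be an isolated invariant set of $\pi$ whose index is defined. Being
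compact, $K$ has a bounded isolating neighborhood $B$; fix any such $B$. Give
$C(\R,H^1)$ the topology of locally uniform convergence, and set
\begin{align*}
X_{\lambda,\omega}&:=\{(\sigma,u)\mid\sigma\in\Sigma,\
u\colon\R\to B\text{ is a solution for }\sigma_{\lambda,\omega}\},\\
K_{\lambda,\omega}&:=\{(\sigma,u(0))\mid(\sigma,u)\in X_{\lambda,\omega}\}.
\end{align*}
Then $K_{\lambda,\omega}$ is the union of the full orbits of $P_{\lambda,\omega}$
in $\Sigma\times B$. Since $\Sigma$ is compact and uniform convergence of symbols
implies \eqref{int}, Proposition \ref{lim} shows that $X_{\lambda,\omega}$ is
compact in $\Sigma\times C(\R,H^1)$. Hence $K_{\lambda,\omega}$ is compact too.

\begin{prop}\label{iso}
For every open set $U\supset K$ there is $\bar\omega$ such that
$K_{\lambda,\omega}\subset\Sigma\times U$ for all $\omega>\bar\omega$ and all
$\lambda\in[0,1]$.
\end{prop}

\begin{proof}
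Otherwise there are $\omega_n\to\infty$, $\lambda_n\in[0,1]$ and
$(\sigma_n,u_n)\in X_{\lambda_n,\omega_n}$ with $u_n(0)\notin U$. By
\eqref{mean}, the symbols $\zeta_n=(\sigma_n)_{\lambda_n,\omega_n}$ satisfy
\[
\Big\|\int_s^t(\zeta_n(r)-\bar\sigma)\,dr\Big\|
\leq(t-s)\,\mu(\omega_n(t-s))\to0\quad\text{for all }s<t.
\]
By Proposition \ref{lim}, a subsequence of $(u_n)$ converges to a full solution
$u$ of \eqref{av}. It takes values in $B$, so $u(0)\in K$. But $u(0)\notin U$
because $U$ is open, a contradiction.
\end{proof}

We arrive at Prizzi's theorem, together with the value of the index.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}, {\rm(AP)} and {\rm(D)}. Let $K$ be an isolated invariant
set of $\pi$ whose index is defined, and let $B$ be a bounded isolating
neighborhood of $K$. There is $\bar\omega$ such that, for all $\omega>\bar\omega$
and all $\lambda\in[0,1]$, the set $\Sigma\times B$ is a strongly admissible
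isolating neighborhood of $K_{\lambda,\omega}$ for $P_{\lambda,\omega}$, and
\begin{equation}\label{index}
h(P_{\lambda,\omega},K_{\lambda,\omega})=\Sigma^+\wedge h(\pi,K).
\end{equation}
If $h(\pi,K)\neq\underline0$, then
$h(P_{\lambda,\omega},K_{\lambda,\omega})\neq\underline0$.
\end{thm}

\begin{proof}
Take $\bar\omega$ from Proposition \ref{iso}, with $U$ the interior of $B$, and
fix $\omega>\bar\omega$. Then $\Sigma\times B$ is an isolating neighborhood of
$K_{\lambda,\omega}$ for every $\lambda$. The continuity and admissibility
required in (C) were established in Sections 2 and 3, so the index does not
depend on $\lambda$. At $\lambda=0$ we have $P_{0,\omega}=T_\omega\times\pi$ and
$K_{0,\omega}=\Sigma\times K$, and (P) gives \eqref{index}.

The last assertion is a special case of a lemma of Ward quoted in
\cite[Section 4]{Pr}; here is a proof. Let $(Z,z_0)$ represent $h(\pi,K)$. Then
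$\Sigma^+\wedge Z=(\Sigma\times Z)/(\Sigma\times\{z_0\})$, and the pointed maps
$z\mapsto[\sigma_\sharp,z]$ and $[\sigma,z]\mapsto z$ exhibit $Z$ as a retract of
this space. A retract of a contractible pointed space is contractible.
\end{proof}

\section{Recurrent solutions}

A point $x$ of a two-sided flow is \emph{recurrent} if its orbit is precompact
and, for each neighborhood $V$ of $x$, there is $\ell>0$ such that the orbit
visits $V$ during every time interval of length $\ell$. A full solution is called
recurrent if it is a recurrent point of the translation flow on $C(\R,H^1)$. By
Birkhoff's theorems (see \cite{BS}), a flow on a nonempty compact metric space
has a minimal set, that is, a smallest possible nonempty closed invariant set,
and every point of a compact minimal set is recurrent.

In \cite{Pr} these theorems are applied on $K_{1,\omega}$. This requires backward
uniqueness, for which the $a_{ij}$ are assumed to be Lipschitz continuous. We
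apply them on $X_{1,\omega}$, where translation is two-sided from the start. The
device is classical, and Wang, Yang and Duan \cite[Section 3]{WYD} use it for the
same purpose.

\begin{thm}\label{rec}
Under the hypotheses of Theorem \ref{main}, suppose that
$h(\pi,K)\neq\underline0$. Then, for every $\omega>\bar\omega$, equation
\eqref{eq} has a recurrent solution with values in $B$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, $K_{1,\omega}\neq\emptyset$. So $X_{1,\omega}$ is a
nonempty compact metrizable space, and it carries the flow
$(\sigma,u)\mapsto(T_\omega(t)\sigma,u(\cdot+t))$. Let $M$ be a minimal set of
this flow. Its projection to $\Sigma$ is nonempty, closed and invariant, and
hence equals $\Sigma$. Thus $M$ contains a point $(\sigma_\sharp,u)$. This point
is recurrent, so its second component $u$ is a recurrent solution of \eqref{eq}.
\end{proof}

This contains \cite[Theorem 5.5]{Pr}. The application to asymptotically linear
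equations in \cite[Theorem 5.7]{Pr} uses only that theorem and an index
computation for \eqref{av} from \cite{Pr0}, so the H\"older and Lipschitz
conditions in time can be dropped there as well.

\end{document}
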